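\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithmic}
\usepackage[section]{algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RSS}{\operatorname{RSS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Sample Size for Causal Network Inference\\ by Causation Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time series recorded from networks are often short and strongly correlated, whereas the optimal causation entropy principle of Sun, Taylor and Bollt identifies causal parents from exact distributions and under a faithfulness assumption. Here we prove a finite-sample form of the principle for every stable linear Gaussian network, with no assumption on faithfulness, mixing time or conditioning. We then determine how much data exact inference requires. For $n$ nodes, at most $d$ parents per node and link strengths at least $w$, the minimax length of a stationary time series is of order
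\[
\frac{d\log n}{\log(1+dw^2)}+\frac{d^2}{w}
\]
throughout the range $n\ge2$, $1\le d\le n$, $0<w\le1/2$. The first term is familiar from regression with independent samples. The second is caused by temporal dependence, and no method avoids it. The rate is attained by maximizing penalized causation entropy and then correcting the fitted link weights. The main tool is a doubling inequality for sample covariance matrices that holds uniformly over stationary Gaussian processes.
\end{abstract}

\section{Introduction}
In neuroscience, genetics, climatology and economics, the interactions among the parts of a system usually have to be reconstructed from recordings of their states. Granger causality~\cite{Granger} and transfer entropy~\cite{Schreiber} test whether the past of one node helps to predict another. In a large network such a test must be conditioned on the right set of nodes, and this set must be found from a record that may be much shorter than the number of nodes.

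Sun, Taylor and Bollt~\cite{STB} showed that, for a stationary Markov process satisfying a faithfulness condition, the causal parents of a node form the minimal set that maximizes causation entropy. This \emph{optimal causation entropy principle} concerns exact distributions. For finite data they reported experiments with linear Gaussian networks, in which the required sample size grew linearly with the average degree and did not appear to depend on the number of nodes. Their results leave open how many samples make the principle valid, and whether any number suffices for all stable networks of a given size, degree and link strength.

Finite-sample guarantees for the same process have been developed by other methods. Those for $\ell_1$-regularized regression~\cite{BIM,BM,FMS} need only logarithmically many samples in the number of nodes, but they depend on the stability margin or the spectral density, and support recovery also uses an incoherence condition. Bounds for least squares~\cite{Simchowitz,SR} dispense with mixing, but they retain the logarithm of the size of a Gramian matrix. The instance-optimal rates in~\cite{JP,ZT} apply after a burn-in time that depends on the network. The obstacle is the log-determinant in self-normalized martingale inequalities. Chen, Qian, Rakhlin and Zhivotovskiy~\cite{CQRZ} recently showed that it cannot be removed for general predictable regressors, already in dimension two, and they removed it when the conditional laws of the regressors have bounded densities with respect to a fixed measure.

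Guarantees free of condition numbers are known for undirected Gaussian graphical models, both from independent samples~\cite{MVL} and from Glauber dynamics~\cite{SWMM,TD}. The latter exploit the fact that one node is updated at a time while the others stay frozen, which is not the case here. For sparse regression with independent standard Gaussian regressors, the sample size for support recovery is governed by $d\log(n/d)/\log(1+dw^2)$ and $w^{-2}\log n$~\cite{Wainwright,WWR}. It is natural to ask whether stable networks obey the same law.

In this paper we answer these questions for the Gaussian process of~\cite{STB}. We first show that stationarity alone replaces the log-determinant by the square of the dimension (Theorem~\ref{thm:fit}). This yields a finite-sample optimal causation entropy principle that holds uniformly over stable networks and needs no faithfulness (Theorem~\ref{thm:principle}). We then prove that the minimax sample size is of order $d\log n/\log(1+dw^2)+d^2/w$ (Theorem~\ref{thm:main}). Thus neither the spectral radius nor the conditioning of a network can push the required sample size beyond this bound, but the law for independent samples fails: in the worst case the cost is quadratic in the degree. To our knowledge, neither a uniform upper bound nor the quadratic lower bound was previously known.

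\section{Gaussian Process and Causal Network Inference}
We consider the network dynamics
\begin{equation}\label{eq:model}
X_t=AX_{t-1}+\xi_t,\qquad X_t=(X_t^{(1)},\dots,X_t^{(n)})^\top,
\end{equation}
where the $\xi_t$ are independent $N(0,S)$ vectors and $S=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$ with $\sigma_i>0$. The matrix $A$ is \emph{stable}, meaning that its spectral radius is less than one, and $X_t=\sum_{l\ge0}A^l\xi_{t-l}$, $t\in\mathbb Z$, is the stationary solution. The \emph{causal parents} of node $i$ are $N_i=\{j:A_{ij}\ne0\}$, a set that may contain $i$. We write $X_t^{(K)}$ for the coordinates in a set $K$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, while numbered constants are fixed.

\subsection{Problem of Inference from Finite Data}
The \emph{strength} of a link $j\to i$ is $|A_{ij}|\sigma_j/\sigma_i$. It does not depend on the units in which the nodes are measured.

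\begin{definition}[Minimax Sample Size]
Let $n\ge2$, $1\le d\le n$ and $0<w\le1/2$. The class $\mathcal M(n,d,w)$ consists of all pairs $(A,S)$ on $n$ nodes such that $A$ is stable, $|N_i|\le d$ for every $i$, and every link has strength at least $w$. We denote by $T_*(n,d,w)$ the least $T\ge1$ for which some estimator recovers $(N_1,\dots,N_n)$ from $X_0,\dots,X_T$ with probability at least $3/4$, for every $(A,S)\in\mathcal M(n,d,w)$.
\end{definition}

The class places no upper bound on weights, out-degrees, variances or mixing times. It also contains networks that are not faithful (Appendix~\ref{app:faith}). For a confidence parameter $0<\delta\le1/2$ we set
\[
L=\log(n/\delta),\qquad \gamma=\frac{\log(1+dw^2)}{d}.
\]
By concavity, $\gamma\le w^2$ and $\log(1+mw^2)\ge m\gamma$ for $0\le m\le d$.

\subsection{Causation Entropy Estimated from Data}
The causation entropy from a set $K$ to a node $i$ is the mutual information $C_{K\to i}=I(X^{(i)}_t;X^{(K)}_{t-1})$. For Gaussian variables it is half the logarithm of a ratio of prediction variances. As in~\cite{STB}, we estimate it by substituting sample second moments:
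\[
\hat C_{K\to i}=\frac12\log\frac{\RSS_i(\varnothing)}{\RSS_i(K)},\qquad
\RSS_i(K)=\min_{b}\sum_{t=1}^T\big(X^{(i)}_t-b^\top X^{(K)}_{t-1}\big)^2 .
\]
The estimate is unchanged when nodes are rescaled.

\section{Sample Covariance of Stationary Gaussian Processes}
In this section we bound the extent to which $k$ stationary regressors can fit noise that they precede. The sample covariance need not be close to the true covariance, so we compare it instead with the sample covariance of the preceding time window.

Let $J=\{-T+1,\dots,T\}$, and let $H$ be either of its halves $\{-T+1,\dots,0\}$ and $\{1,\dots,T\}$. We write $\|\cdot\|_J$ and $\|\cdot\|_H$ for the Euclidean norms over these sets, and $r$ for an integer with $1\le r\le T$.

\subsection{Exponential Sums and Scalar Processes}
The first lemma is a discrete form of the inequalities of Tur\'an and Nazarov~\cite{Turan,Nazarov}. We include the short proof.

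\begin{lemma}[Extrapolation of Exponential Sums]\label{lem:turan}
If $p(t)=\sum_{a=1}^rc_ae^{\ii\omega_at}$ with real $\omega_a$, then $\|p\|_J\le e^{5r}\|p\|_H$.
\end{lemma}
\begin{proof}
After shifting or reversing time, $J=\{0,\dots,2T-1\}$ and $H=\{0,\dots,T-1\}$. Let $h=\lfloor T/r\rfloor\ge T/(2r)$. Fix $0\le t_0<h$, and put $p_s=p(t_0+hs)$ and $\mu=\max_{0\le s<r}|p_s|$. The point $t_0+hs$ lies in $H$ if $s<r$, and it lies in $J$ only if $s<4r$.

We have $\sum_{s\ge0}p_sy^s=P(y)/Q(y)$, where $Q(y)=\prod_a(1-e^{\ii\omega_ah}y)$ and $\deg P<r$. The coefficients of $P$ are at most $2^r\mu$ in modulus. The coefficient of $y^s$ in $1/Q$ is at most $\binom{s+r-1}{r-1}\le2^{s+r-1}$ in modulus. Hence $|p_s|\le2^{s+2r}\mu$ and $\sum_{s<4r}|p_s|^2\le4^{6r}\mu^2$. Summing over $t_0$ gives $\|p\|_J\le64^r\|p\|_H$.
\end{proof}

\begin{lemma}[Doubling for a Tilted Scalar Process]\label{lem:scalar}
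Let $\Gamma\succ0$ be the covariance matrix on $J$ of a real stationary sequence, and let $x\sim N(0,(\Gamma^{-1}+I)^{-1})$. Then
\[
\PP\big(e^{20r}\|x\|_H\le\|x\|_J\le e^r\big)\le2e^{-4r^2}.
\]
\end{lemma}
\begin{proof}
By the spectral representation and Carath\'eodory's theorem on convex hulls, $\Gamma=BB^*$, where $B$ has finitely many columns $b_a$ and each is a multiple of a vector $(e^{\ii\omega_at})_{t\in J}$. For a set $R$ of columns, let $B_R$ be the corresponding submatrix and $E_R$ its span. The numbers
\[
\mathsf e_l=\sum_{|R|=l}\det(B_R^*B_R)
\]
are the elementary symmetric functions of the eigenvalues of $\Gamma$. They are positive for $l\le2T$ and log-concave by Newton's inequalities. With $\beta=\min\{1,\mathsf e_{r+1}/\mathsf e_r\}$ we therefore have $\mathsf e_l\le\beta^{-r}\mathsf e_r$ for $l<r$.

First we bound $\|x\|_H$ from below. Let $\theta=e^{20r}/\beta$ and $W=I+\theta P_H$, where $P_H$ is the coordinate projection onto $H$. Suppose that $|R|\ge r$ and that $B_R$ has independent columns. All eigenvalues of the compression of $W$ to $E_R$ are at least $1$. By Lemma~\ref{lem:turan} and the min-max principle, at least $r$ of them are at least $\theta e^{-10r}$. Expanding in principal minors,
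\[
\det(I+\Gamma W)=\sum_R\det(B_R^*WB_R)\ge e^{10r^2}\beta^{-r}\sum_{l\ge r}\mathsf e_l\ge\frac{e^{10r^2}}{r+1}\sum_{l\ge0}\mathsf e_l=\frac{e^{10r^2}}{r+1}\det(I+\Gamma).
\]
Thus $\E e^{-\theta\|x\|_H^2/2}=[\det(I+\Gamma)/\det(I+\Gamma W)]^{1/2}\le\sqrt{r+1}\,e^{-5r^2}$. By Markov's inequality, except with probability $e^{-4r^2}$,
\begin{equation}\label{eq:lowerH}
\|x\|_H>\sqrt\beta\,e^{-10r}.
\end{equation}
If $\beta=1$, this proves the lemma.

Suppose that $\beta<1$. We use the volume sampling identity~\cite{DRVW}
\[
\sum_{|R|=r}\det(B_R^*B_R)\sum_a\dist(b_a,E_R)^2=(r+1)\mathsf e_{r+1},
\]
which holds because each term is a Gram determinant of $r+1$ columns. It gives a space $E=E_R$ with $|R|=r$ and $\sum_a\dist(b_a,E)^2\le(r+1)\beta$. Since the covariance of $x$ is at most $\Gamma$, the nonnegative quadratic form $\dist(x,E)^2$ has mean at most $\mu=(r+1)\beta$. Diagonalizing it and applying Jensen's inequality gives $\E\exp(\dist(x,E)^2/4\mu)\le\sqrt2$. Hence, except with probability $e^{-4r^2}$,
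\[
\dist(x,E)^2\le20r^2\mu\le e^{4r}\beta .
\]
Together with~\eqref{eq:lowerH}, this gives $\dist(x,E)<e^{12r}\|x\|_H$. Applying Lemma~\ref{lem:turan} to the projection of $x$ on $E$,
\[
\|x\|_J\le e^{5r}\big(\|x\|_H+\dist(x,E)\big)+\dist(x,E)\le3e^{17r}\|x\|_H<e^{20r}\|x\|_H.\qedhere
\]
\end{proof}

\subsection{Doubling of the Sample Covariance}
For a process $Z_t\in\R^k$, let $Z$ be the matrix with rows $Z_t^\top$, and put $G_J=\sum_{t\in J}Z_tZ_t^\top$ and $G_H=\sum_{t\in H}Z_tZ_t^\top$. We pass from one direction to all directions by drawing a direction at random from the sample itself.

\begin{proposition}[Doubling Inequality]\label{prop:double}
Let $Z_t\in\R^k$ be a centered stationary Gaussian process such that $(Z_t)_{t\in J}$ has a density. If $25k\le r\le T$, then $G_J\preceq e^{42r}G_H$ with probability at least $1-e^{-r^2}$.
\end{proposition}
\begin{proof}
Given $Z$, draw $v\sim N(0,G_J^{-1})$, and let $\nu$ be the joint law of $(Z,v)$. Consider the event
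\[
\mathcal B=\{e^{20r}\|Zv\|_H\le\|Zv\|_J\le e^r\}.
\]

We first bound $\nu(\mathcal B)$ from above. The density of $\nu$ with respect to $\PP\otimes dv$ is proportional to $\sqrt{\det G_J}\,e^{-\|Zv\|_J^2/2}$. For $v\ne0$, let $\PP_v$ be the probability law proportional to $e^{-\|Zv\|_J^2/2}\,d\PP$. Under $\PP_v$ the matrix $Z$ is Gaussian, and $Zv$ has the law in Lemma~\ref{lem:scalar}. Hence $\PP_v(\mathcal B)\le2e^{-4r^2}$.

A polynomial $f$ of degree at most $q$ in Gaussian variables satisfies $\|f\|_4\le3^{q/2}\|f\|_2$~\cite[Theorem 5.10]{Janson}. Two applications of H\"older's inequality give $\|f\|_2\le3^q\|f\|_1$ and then $\|f\|_1\le9^q\|f\|_{1/2}$. Taking $f=\det G_J$ and $q=2k$, we obtain
\[
\nu(\mathcal B\mid v)=\frac{\E_v[\mathbf 1_{\mathcal B}\sqrt{\det G_J}]}{\E_v\sqrt{\det G_J}}\le\PP_v(\mathcal B)^{1/2}\frac{(\E_v\det G_J)^{1/2}}{\E_v\sqrt{\det G_J}}\le\sqrt2\,9^ke^{-2r^2}.
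\]

Next, fix $Z$ for which $G_J\preceq e^{42r}G_H$ fails. The eigenvalues of $G_J^{-1/2}G_HG_J^{-1/2}$ lie in $[0,1]$, and the smallest is less than $e^{-42r}$. In an eigenbasis starting with this eigenvalue, the vector $G_J^{1/2}v$ has independent standard normal coordinates $g_1,\dots,g_k$. Suppose that $1\le|g_1|\le2$ and $|g_l|\le e^{-21r}$ for $l\ge2$. Then $\|Zv\|_J^2=\|g\|^2\le e^{2r}$ and $\|Zv\|_H^2\le ke^{-42r}g_1^2\le e^{-40r}\|g\|^2$, so $\mathcal B$ occurs. Therefore $\nu(\mathcal B\mid Z)\ge(e^{-21r}/4)^k$.

Comparing the two bounds, the probability of failure is at most
\[
\sqrt2\,(36e^{21r})^ke^{-2r^2}\le e^{25rk-2r^2}\le e^{-r^2}.\qedhere
\]
\end{proof}

\subsection{Spurious Fit of Innovations}
We call $\eta_t$ an \emph{innovation} for $Z_t$ if each $\eta_t$ is standard normal and independent of $((Z_s)_{s\le t},(\eta_s)_{s<t})$. Later values of $Z$ may depend on $\eta_t$.

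\begin{theorem}[Uniform Bound on Spurious Fit]\label{thm:fit}
There is an absolute constant $C_0$ with the following property. Let $Z_t\in\R^k$ be any centered stationary Gaussian process, with $k\ge1$, and let $\eta_t$ be an innovation for it. Let $\eta=(\eta_t)_{t=1}^T$, let $P$ be the orthogonal projection onto the column span of $(Z_t^\top)_{t=1}^T$, and let $P^\perp=I-P$. If $u\ge0$ and $C_0(k^2+u)\le\Delta\le T^2$, then with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:fit}
\|P\eta\|^2\le\Delta,\qquad\|P^\perp\eta\|^2\ge\frac T6e^{-\Delta/T},\qquad\|\eta\|^2\le2T+\Delta .
\end{equation}
\end{theorem}
\begin{proof}
The quantity $\|P\eta\|^2=\sup_v(2\langle\eta,Zv\rangle-\|Zv\|^2)$ is lower semicontinuous in $Z$, so the failure of~\eqref{eq:fit} is an open condition on $Z$. Adding independent white noise of vanishing variance to $Z$ and using Fatou's lemma, we may assume that $(Z_t)_{t\in J}$ has a density.

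Let $r=\max\{25k,\lceil\sqrt{u+2}\rceil\}$. Choose $C_0$ so that $\Delta\ge r^2$ and $\Delta\ge170kr+4(u+2)$. Then $r\le T$ and $k\le T/2$. Put
\[
G=\sum_{t=1}^TZ_tZ_t^\top,\qquad V=e^{-42r}\sum_{t=-T+1}^0Z_tZ_t^\top .
\]
Proposition~\ref{prop:double}, applied to both halves of $J$, shows that $V\preceq G\preceq e^{84r}V$ except with probability $2e^{-u-2}$.

We now use the method of mixtures~\cite{dlP,APS}. For fixed $v$ and $b\ge1$, the likelihood ratio
\[
\prod_{t=1}^T\sqrt b\,\exp\Big(\tfrac12\eta_t^2-\tfrac b2(\eta_t-v^\top Z_t)^2\Big)
\]
has conditional mean one given $(Z_s)_{s\le0}$. The matrix $V$ depends only on these variables. Integrating over $v\sim N(0,V^{-1})$ therefore gives a variable $\Lambda_b$ of mean one, with
\[
2\log\Lambda_b=T\log b-\log\det(I+bV^{-1}G)+\|\eta\|^2-\min_v\big\{b\|\eta-Zv\|^2+v^\top Vv\big\}.
\]
For each fixed $b$ we have $\log\Lambda_b\le u+2$ except with probability $e^{-u-2}$. When $V\preceq G\preceq e^{84r}V$, the log-determinant is at most $k(\log b+85r)$, and the vector $\hat v$ with $Z\hat v=P\eta$ satisfies $\hat v^\top V\hat v\le\|P\eta\|^2$.

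Taking $b=1$ and $v=\hat v/2$ gives $\frac12\|P\eta\|^2\le85kr+2(u+2)\le\Delta/2$. Taking $b=e^{1+\Delta/T}$ and $v=\hat v$ gives
\[
b\|P^\perp\eta\|^2\ge(T-k)(1+\Delta/T)-\Delta/2\ge T/2 .
\]
These imply the first two inequalities in~\eqref{eq:fit}. The third follows from the chi-square bound $\PP(\|\eta\|^2>2T+3(u+2))\le e^{-u-2}$~\cite{LM}. The total probability of failure is at most $5e^{-u-2}\le e^{-u}$.
\end{proof}

\begin{remark}
Inequalities~\eqref{eq:fit} persist when columns are deleted, so they also cover an empty set of regressors. If $Z$ were independent of $\eta$, then $\|P\eta\|^2$ would be of order at most $k$. A term quadratic in the number of unit roots is known to occur in the asymptotic prediction error of integrated autoregressions~\cite{ISY}. Theorem~\ref{thm:fit} says that no stationary Gaussian process is worse than quadratic.
\end{remark}

\section{Finite-Sample Optimal Causation Entropy}
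All statistics used for decisions in this section are invariant under rescaling of nodes. In the proofs we therefore assume that $S=I$, so that $|A_{ij}|\ge w$ on every link.

\subsection{Theoretical Properties of Estimated Causation Entropy}
The next theorem is a quantitative counterpart of the ``true positive'' and ``no false positive'' properties in~\cite{STB}.

\begin{theorem}[Basic Property of Estimated Causation Entropy]\label{thm:basic}
There are absolute constants $c_1,C_1,C>0$ such that the following holds for $(A,S)\in\mathcal M(n,d,w)$ and $T\ge C(d^2+L)$. With probability at least $1-\delta/2$, for every node $i$ and every $K$ with $|K|\le d$,
\begin{equation}\label{eq:basic}
\hat C_{N_i\to i}-\hat C_{K\to i}\ge c_1\log(1+mw^2)-C_1\frac{d^2+(s+1)L}{T},
\end{equation}
where $m=|N_i\setminus K|$ and $s=|N_i\,\triangle\,K|$.
\end{theorem}
\begin{proof}
Fix $i$ and $K$, and let $\tau^2=\sum_{j\in N_i\setminus K}A_{ij}^2\ge mw^2$. We apply Theorem~\ref{thm:fit}, with
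\[
u=(s+5)L,\qquad\Delta_s=C_0\big(4d^2+(s+5)L\big),
\]
to the following pairs of innovation and regressors, the second only when $m\ge1$:
\begin{align}
&\xi^{(i)}_t&&\text{and}\qquad X^{(K\cup N_i)}_{t-1};\label{eq:pair1}\\
&\tau^{-1}\sum_{j\in N_i\setminus K}A_{ij}\xi^{(j)}_{t-1}&&\text{and}\qquad\Big(X^{(K)}_{t-1},\ \sum_{j\in N_i\setminus K}A_{ij}(AX_{t-2})_j\Big).\label{eq:pair2}
\end{align}
The second pair is admissible because its regressors involve $\xi_{t-1}$ only through the coordinates in $K$. In both pairs $k\le2d$, and $\Delta_s\le T^2$ because $s\le2d$. For each $i$, at most $n^s$ sets $K$ have a given value of $s$. The total probability of failure is thus at most $2n\sum_{s\ge0}n^se^{-(s+5)L}\le4ne^{-5L}\le\delta/2$. We assume that no failure occurs.

Let $\xi=(\xi^{(i)}_t)_{t=1}^T$, $\theta=\Delta_s/T$ and $\ell=\log(1+mw^2)$. The residual of the regression on $K$ is $\xi+p$, where $p$ lies in the span of the regressors in~\eqref{eq:pair1}. Let $P$ be the projection onto that span. Then $\RSS_i(N_i)\le\|\xi\|^2$, and
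\begin{equation}\label{eq:excess}
\RSS_i(K)-\|\xi\|^2\ge\|p\|^2-2\|p\|\|P\xi\|\ge\tfrac12\|p\|^2-2\Delta_s .
\end{equation}
Also $\RSS_i(K)\ge\|P^\perp\xi\|^2$ and $\|\xi\|^2/\|P^\perp\xi\|^2\le1+6\theta e^\theta\le e^{7\theta}$. The left side of~\eqref{eq:basic} is therefore at least $-7\theta/2$. If $\theta\ge\ell/50$, this is at least $\ell/100-4\theta$, as required.

Suppose that $\theta<\ell/50$, so that $m\ge1$. The vector $p$ is $\tau$ times the innovation in~\eqref{eq:pair2} plus a combination of the regressors in~\eqref{eq:pair2}. Hence
\[
\|p\|^2\ge mw^2\,\frac T6e^{-\theta}\ge\frac T6(e^\ell-1)e^{-\ell/2}=\frac T3\sinh(\ell/2).
\]
Since $\theta\le\sinh(\ell/2)/25$ and $\|\xi\|^2\le T(2+\ell)$, Eq.~\eqref{eq:excess} gives
\[
\frac{\RSS_i(K)}{\RSS_i(N_i)}\ge1+\frac{\sinh(\ell/2)}{12(2+\ell)}.
\]
The logarithm of the right side, divided by $\ell$, is continuous and positive on $(0,\infty)$ and has positive limits at both ends. It is therefore bounded below by an absolute constant, which proves~\eqref{eq:basic}.
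\end{proof}

\subsection{The Finite-Sample Optimal Causation Entropy Principle}
Estimated causation entropy never decreases when a node is added. We compensate for this with the \emph{penalized causation entropy}
\[
\Psi_i(K)=\hat C_{K\to i}-\frac{2C_1L}{T}|K|,\qquad|K|\le d .
\]
Suppose that~\eqref{eq:basic} holds and that $T\ge8C_1L/(c_1\gamma)$. Since $|K|-|N_i|=s-2m$ and $4C_1mL/T\le c_1m\gamma/2$, we obtain
\begin{equation}\label{eq:gap}
\Psi_i(N_i)-\Psi_i(K)\ge\frac{c_1}2\log(1+mw^2)+C_1\frac{sL-d^2-L}{T}.
\end{equation}

\begin{theorem}[Finite-Sample Optimal Causation Entropy Principle]\label{thm:principle}
Let $(A,S)\in\mathcal M(n,d,w)$ and $T\ge C(L/\gamma+d^2/w^2)$. Define the family of sets with nearly maximal penalized causation entropy,
\[
\mathcal K_i=\Big\{K:\ |K|\le d,\ \ \Psi_i(K)\ge\max_{|K'|\le d}\Psi_i(K')-c_1w^2/8\Big\}.
\]
With probability at least $1-\delta$, for every node $i$ the set of causal parents is the unique minimal member of this family:
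\[
N_i\in\mathcal K_i\qquad\text{and}\qquad N_i=\bigcap_{K\in\mathcal K_i}K .
\]
\end{theorem}
\begin{proof}
For $C$ large,~\eqref{eq:gap} holds with the stated probability and $C_1(d^2+L)/T<c_1w^2/8$. No set then exceeds $N_i$ in score by more than $c_1w^2/8$, so $N_i\in\mathcal K_i$. If $K$ misses a parent, then $\log(1+mw^2)\ge w^2/2$, so $\Psi_i(N_i)-\Psi_i(K)>c_1w^2/8$ and $K\notin\mathcal K_i$.
\end{proof}

\subsection{Causal Network Inference with Fewer Samples}
The term $d^2/w^2$ in Theorem~\ref{thm:principle} can be reduced to $d^2/w$. We do this with two algorithms. Algorithm~\ref{alg:1} predicts every node accurately, although it may select some wrong parents. Algorithm~\ref{alg:2} then uses the residuals of node $j$ to correct the weight of each possible link $j\to i$.

\begin{algorithm}[ht]
\caption{\bf Penalized Discovery of Predictive Nodes}\label{alg:1}
\begin{algorithmic}[1]
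\REQUIRE Time series $X_0,\dots,X_T$
\ENSURE Matrix $\hat A$ and residuals $\hat\xi_1,\dots,\hat\xi_T$
\FOR{every node $i$}
\STATE $\hat K_i\gets$ a maximizer of $\Psi_i(K)$ over $|K|\le d$
\STATE Row $i$ of $\hat A\gets$ least squares coefficients of $X^{(i)}_t$ on $X^{(\hat K_i)}_{t-1}$, with zeros elsewhere
\ENDFOR
\STATE $\hat\xi_t\gets X_t-\hat AX_{t-1}$ for $1\le t\le T$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Penalized Discovery of Predictive Nodes]\label{lem:discover}
Let $S=I$, $D=d^2+L$ and $T\ge C(L/\gamma+d^2)$. On the event constructed in the proof of Theorem~\ref{thm:basic}, every node $i$ satisfies
\[
|N_i\,\triangle\,\hat K_i|\,L\le D\qquad\text{and}\qquad\sum_{t=1}^T\big(\hat\xi^{(i)}_t-\xi^{(i)}_t\big)^2\le CD .
\]
\end{lemma}
\begin{proof}
For $K=\hat K_i$ the left side of~\eqref{eq:gap} is nonpositive, so $sL\le D$. Consequently $\Delta_s\le CD$ and $\|\xi\|^2\le3T$. The inequality $\Psi_i(\hat K_i)\ge\Psi_i(N_i)$ also gives
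\[
\RSS_i(\hat K_i)\le\|\xi\|^2e^{4C_1sL/T}\le\|\xi\|^2+CD .
\]
Now~\eqref{eq:excess} yields $\|p\|^2\le CD$.
\end{proof}

\begin{algorithm}[ht]
\caption{\bf Correction and Thresholding of Links}\label{alg:2}
\begin{algorithmic}[1]
\REQUIRE Output of Algorithm~\ref{alg:1}
\ENSURE Inferred causal parents $\hat N_1,\dots,\hat N_n$
\STATE $\hat\sigma_j^2\gets\frac1{T-1}\sum_{t=1}^{T-1}(\hat\xi^{(j)}_t)^2$ for every node $j$
\STATE $\tilde A_{ij}\gets\hat A_{ij}+\frac{1}{(T-1)\hat\sigma_j^2}\sum_{t=1}^{T-1}\hat\xi^{(i)}_{t+1}\hat\xi^{(j)}_t$ for every pair $(i,j)$
\STATE $\hat N_i\gets\{j:\ |\tilde A_{ij}|\hat\sigma_j/\hat\sigma_i>w/2\}$ for every node $i$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Exact Inference after Correction]\label{thm:upper}
Let $(A,S)\in\mathcal M(n,d,w)$ and $T\ge C(L/\gamma+d^2/w)$. With probability at least $1-\delta$, Algorithms~\ref{alg:1} and~\ref{alg:2} return $\hat N_i=N_i$ for every node $i$.
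\end{theorem}
\begin{proof}
All vectors in this proof are indexed by $1\le t\le T-1$. Let $\mathbf e_j$ be the $j$th unit vector. For all $i,j$ and $|K|\le d$ we apply Theorem~\ref{thm:fit} to three further pairs:
\begin{enumerate}[(i)]
\item $\xi^{(j)}_t$ and $(X_t-\xi^{(j)}_t\mathbf e_j)^{(K\cup N_i)}$, with $u=(|K\triangle N_i|+5)L$;
\item $\xi^{(i)}_{t+1}$ and $X^{(K\cup N_j)}_{t-1}$, with $u=(|K\triangle N_j|+5)L$;
\item $\xi^{(i)}_{t+1}$ and $\xi^{(j)}_t$, with $u=5L$.
\end{enumerate}
We take $\Delta=C_0(4d^2+u)$ in (i) and (ii), and $\Delta=C_0(1+u)$ in (iii). The total probability of failure is at most $5n^2e^{-5L}\le\delta/4$. By chi-square concentration, except with probability $\delta/4$, every node $j$ also satisfies $0.9\le\frac1{T-1}\sum_t(\xi^{(j)}_t)^2\le1.1$. We work on these events and that of Lemma~\ref{lem:discover}. For the selected sets $\hat K_i$ and $\hat K_j$, the values of $\Delta$ in (i) and (ii) are at most $CD$.

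Fix $i$ and $j$, and let $v^\top$ be row $i$ of $A-\hat A$. Write
\[
\eta_t=\xi^{(j)}_t,\qquad\zeta_t=\xi^{(i)}_{t+1},\qquad q_t=\hat\xi^{(j)}_t-\eta_t,\qquad p_t=\hat\xi^{(i)}_{t+1}-\zeta_t=v^\top X_t .
\]
By Lemma~\ref{lem:discover}, $\|p\|^2$ and $\|q\|^2$ are at most $CD$. In particular, $0.9\le\hat\sigma_j\le1.1$ for every $j$.

The vector $p'=p-v_j\eta$ lies in the span of the regressors in (i) with $K=\hat K_i$. If $P$ is the projection onto this span, then
\[
\|p\|^2\ge v_j^2\|P^\perp\eta\|^2\ge v_j^2T/2 .
\]
Hence $|v_j|\le C\sqrt{D/T}$ and $\|p'\|\le C\sqrt D$. By the definition of $\tilde A_{ij}$,
\begin{align*}
\|\eta+q\|^2(\tilde A_{ij}-A_{ij})&=\langle\zeta+p'-v_jq,\ \eta+q\rangle\\
&=\langle\zeta,\eta\rangle+\langle\zeta,q\rangle+\langle p',\eta\rangle+\langle p',q\rangle-v_j\langle q,\eta+q\rangle .
\end{align*}
The first term is at most $C\sqrt{TL}$ in modulus, by (iii). The second is at most $CD$ by (ii), because $q$ lies in the span of those regressors with $K=\hat K_j$. The third is at most $\|p'\|\|P\eta\|\le CD$ by (i). The last two are at most $CD$ by the Cauchy--Schwarz inequality. Therefore
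\[
|\tilde A_{ij}-A_{ij}|\le C\Big(\sqrt{\frac LT}+\frac{d^2+L}T\Big)\le\frac w{10},
\]
where we used $\gamma\le w^2$ and took the constant in the hypothesis large. Since $9/11\le\hat\sigma_j/\hat\sigma_i\le11/9$, the threshold $w/2$ separates links from non-links.
\end{proof}

\begin{remark}
Correcting a fit by a correlation of residuals, so that two estimation errors enter only through their product, is the idea behind debiased and doubly robust estimation~\cite{ZZ,DML}. What is needed here in addition is Theorem~\ref{thm:fit}, which controls the cross terms on a single trajectory without sample splitting.
\end{remark}

\section{Limits of Causal Network Inference: Analytical Results}
We now show that Theorem~\ref{thm:upper} is optimal, by examining two classes of networks. Both have $S=I$, so the lower bounds hold even if the noise covariance is known.

\subsection{Networks with a Single Target}
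The first bound is the standard one from sparse regression~\cite{Wainwright,WWR}.

\begin{lemma}[Cost of Locating the Parents]\label{lem:fano}
We have $T_*\ge c\,w^{-2}\log n$. If $n>4d^2$, then also $T_*\ge c\,\gamma^{-1}\log n$.
\end{lemma}
\begin{proof}
Let node $1$ have a uniformly random set of $d'\le d$ parents in $\{2,\dots,n\}$, all with weight $w$, and let there be no other links. The value $X_0^{(1)}$ and the series of the other nodes carry no information about this set. Each of $X_1^{(1)},\dots,X_T^{(1)}$ adds at most $\frac12\log(1+d'w^2)$. If $\binom{n-1}{d'}\ge4$, Fano's inequality gives
\[
T_*\ge\frac{\log\binom{n-1}{d'}}{2\log(1+d'w^2)}.
\]
For $n>4d^2$ we take $d'=d$ and use $(n-1)/d\ge\sqrt n$. For $n\ge5$ we take $d'=1$. For $n\le4$ we compare the single link $2\to1$ with the empty network. Their relative entropy is at most $Tw^2$, so Pinsker's inequality gives $T_*\ge1/(2w^2)$.
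\end{proof}

\subsection{Networks with Oscillators and Memory}
The second construction rests on the following observation. A spectral peak of width $\epsilon$ and height $e^k$ changes the lag-one coefficient of a process by about $k\epsilon$. Over $k/\epsilon$ time steps, however, the peak can be imitated by $O(k)$ sinusoids. If the node receives such sinusoids with unknown weights, a link of strength $w\approx k\epsilon$ stays hidden for about $k^2/w$ steps.

\begin{theorem}[Quadratic Cost of Temporal Dependence]\label{thm:lower}
There are absolute constants $c,d_0>0$ such that $T_*(n,d,w)\ge cd^2/w$ whenever $n\ge d\ge d_0$ and $d^{-2}\le w\le1/2$.
\end{theorem}
\begin{proof}
Set
\[
k=\lfloor d/1000\rfloor,\qquad\epsilon=20w/k,\qquad\rho=1-\epsilon,
\]
and suppose that $T\le k/\epsilon=k^2/(20w)$. We take $k$ large, so that $\epsilon$ is small. Both $T$ and $1/\epsilon$ are bounded by a fixed polynomial in $k$. We construct two priors on networks, indexed by $h\in\{0,1\}$, that disagree about the link $1\to1$ and produce nearly the same data.

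\medskip\noindent\emph{Step 1: Two spectra.}
Let $F(\omega)=\epsilon^2/|1-\rho e^{\ii\omega}|^2\in(0,1]$, and define
\[
g(\omega)=e^{-k}+(1-e^{-k})\,\PP\big(\mathrm{Binomial}(k,F(\omega))\le k/2\big).
\]
We have $F\ge15/16$ for $|\omega|\le\epsilon/4$, and $F\le1/16$ for $10\epsilon\le|\omega|\le\pi$. The binomial tail bound $2^k16^{-k/2}=2^{-k}$ gives
\begin{equation}\label{eq:g}
e^{-k}\le g\le1,\qquad g\le2^{1-k}\ \text{ for }|\omega|\le\epsilon/4,\qquad g\ge1-2^{-k}\ \text{ for }10\epsilon\le|\omega|\le\pi .
\end{equation}
The function $g(\omega)|1-\rho e^{\ii\omega}|^{2k}$ is a positive even trigonometric polynomial of degree at most $k$. By the Fej\'er--Riesz theorem, $|a(e^{\ii\omega})|^2=\sigma^2g(\omega)$ for some $\sigma>0$ and $a(z)=q(z)/(1-\rho z)^k$. Here $q$ is a real polynomial of degree at most $k$, with $q(0)=1$ and no zero in $|z|\le1$. Comparing Fourier coefficients of $\log|a|^2$ and using~\eqref{eq:g},
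\[
-a'(0)=\frac1{2\pi}\int_{-\pi}^\pi\log\frac1{g(\omega)}\cos\omega\,d\omega\ge\frac{k\epsilon}{20}-2^{1-k}\ge\frac w2 .
\]

Define $a_0(z)=a(z)a(-z)$ and $a_1(z)=a(z)^2$. Then $a_0'(0)=0$ and $-a_1'(0)\ge w$. The functions $f_h(\omega)=\sigma^4|a_h(e^{\ii\omega})|^{-2}$ satisfy
\begin{equation}\label{eq:f}
1\le f_h\le e^{2k},\qquad f_h\le1+2^{2-k}\ \text{ outside the two bands }|\omega|\le10\epsilon\text{ and }|\omega-\pi|\le10\epsilon,
\end{equation}
where frequencies are taken modulo $2\pi$.

Let $m=3k$, with $\rho_l=\rho$ for $l\le2k$ and $\rho_l=-\rho$ for $2k<l\le m$. Put
\[
\Pi(z)=\prod_{l=1}^m(1-\rho_lz),\qquad b_0=1,\qquad b_l(z)=\prod_{j=1}^l\frac z{1-\rho_jz}.
\]
Each $a_h\Pi$ is a polynomial of degree at most $m$ with no zero in $|z|\le1$. The functions $b_0\Pi,\dots,b_m\Pi$ form a basis of the polynomials of degree at most $m$. Hence there are real $c_l^h$ with
\[
a_h(z)=1-z\sum_{l=0}^mc^h_lb_l(z),\qquad c^0_0=0,\qquad c^1_0\ge w .
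\]

\medskip\noindent\emph{Step 2: The networks.}
Let $p=100k$ and $\omega_j=10\epsilon\cos(j\pi/(2p-1))$ for $0\le j<p$. Let $\Omega$ consist of the $2p$ frequencies $\omega_j$ and $\pi-\omega_j$. Let $R$ be block diagonal, with one block $\left(\begin{smallmatrix}2\cos\omega&-1\\1&0\end{smallmatrix}\right)$ for each $\omega\in\Omega$. The eigenvalues of a block are $e^{\pm\ii\omega}\ne\pm1$, so $\sup_{t\in\mathbb Z}\|R^t\|<\infty$.

The network consists of node $1$, a group $V=(W,U,Q)\in\R^m\times\R^{4p}\times\R$, and a twin group $V'$ of the same size. This makes $806k+3\le d$ nodes, and all remaining nodes are isolated. Each node of $V'$ has the same row of $A$ as its twin in $V$. Put $D_t=\mathbf 1^\top(V_t-V'_t)$. For $M>1$ and $\alpha\in\R^{4p}$, the rows are as follows, with the unit noise of each node omitted:
\begin{align*}
W^{(1)}_{t+1}&=\rho_1W^{(1)}_t+MX^{(1)}_t-Q_t,\qquad W^{(l)}_{t+1}=\rho_lW^{(l)}_t+W^{(l-1)}_t\quad(2\le l\le m),\\
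U_{t+1}&=\sqrt{1-M^{-2}}\,RU_t,\qquad Q_{t+1}=MD_t,\\
X^{(1)}_{t+1}&=c^h_0\Big(X^{(1)}_t-\frac{Q_t}M\Big)+\frac1M\sum_{l=1}^mc^h_lW^{(l)}_t+\frac1M\alpha^\top Ra_h(R^{-1})U_t+D_t .
\end{align*}
Only row $1$ depends on $(h,\alpha)$. The term $D_t$ serves to keep the entries of that row away from zero. For fixed $\alpha$ and large $M$, every nonzero entry other than $A_{11}=c^h_0$ has modulus at least $1/2$.

In the variables $x_t=X^{(1)}_t-Q_t/M$, $y_t=W_t/M$ and $u_t=U_t/M$, with $y^{(0)}=x$, the dynamics read
\begin{equation}\label{eq:xy}
\begin{cases}
x_{t+1}=\sum_{l=0}^mc^h_ly^{(l)}_t+\alpha^\top Ra_h(R^{-1})u_t+\xi^{(1)}_{t+1}-\xi^Q_{t+1}/M,\\[2pt]
y^{(l)}_{t+1}=\rho_ly^{(l)}_t+y^{(l-1)}_t+\xi^{W,l}_{t+1}/M .
\end{cases}
\end{equation}
In the coordinates $(V-V',Q,U,(x,y))$ the matrix $A$ is block triangular. The first two diagonal blocks vanish and the third is stable. The last block $B_h$ satisfies $\det(I-zB_h)=a_h(z)\Pi(z)$, so it is stable too. Thus the network belongs to $\mathcal M(n,d,w)$ for fixed $\alpha$ and large $M$.

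Under hypothesis $h$ we draw $\alpha\sim N(0,\tau^2I)$. For fixed $\tau$, the prior probability of $\mathcal M(n,d,w)$ tends to one as $M\to\infty$.

\medskip\noindent\emph{Step 3: Reduction to a Gaussian vector.}
Reveal to the estimator the collection $\Xi$ of all noises, at all times, other than that of node $1$. Its law does not depend on $(h,\alpha)$. The processes $U$, $Q$ and $V-V'$ are functions of $\Xi$. By~\eqref{eq:xy}, the data are a function of $\Xi$ and $(y_0,x_0,\dots,x_T)$, and this function does not depend on $(h,\alpha)$.

The Takenaka--Malmquist functions
\[
\psi_l(z)=\frac{z\sqrt{1-\rho^2}}{1-\rho_lz}\prod_{j<l}\frac{z-\rho_j}{1-\rho_jz},\qquad1\le l\le m,
\]
are orthonormal on the unit circle, vanish at $0$, and span the same space as $b_1,\dots,b_m$. Let $Y$ be the invertible matrix with $(\psi_l)_{l=1}^m=Y(b_l)_{l=1}^m$, and define
\[
O=\sigma^2(Yy_0,x_0,\dots,x_T),\qquad\phi(\omega)=\big(\psi_1(e^{-\ii\omega}),\dots,\psi_m(e^{-\ii\omega}),1,e^{\ii\omega},\dots,e^{\ii T\omega}\big).
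\]
Then $\frac1{2\pi}\int\phi\phi^*d\omega=I$. The contribution of $\xi^{(1)}$ to $x$ has spectral density $|a_h|^{-2}$. Hence, given $(\Xi,\alpha)$, the vector $O$ is Gaussian with covariance
\[
\Sigma_h=\frac1{2\pi}\int_{-\pi}^\pi\phi\phi^*f_h\,d\omega\succeq I
\]
and mean $\Phi_{h,M}\alpha+\mu_{h,M}$, where $\Phi_{h,M}$ and $\mu_{h,M}$ are functions of $\Xi$.

Now let $M\to\infty$. The term $\mu_{h,M}$ comes from the noises divided by $M$ in~\eqref{eq:xy}, so it tends to zero in mean square. The covariance of $u_0$ is
\[
M^{-2}\sum_{s\ge0}(1-M^{-2})^sR^s(R^s)^\top .
\]
It converges to the mean of the almost periodic sequence $R^s(R^s)^\top$, which is positive definite. For each $t\in\mathbb Z$ we have $\E\|u_t-R^tu_0\|^2\to0$, and these expectations are bounded uniformly in $t$ and $M$.

If $u_t$ is replaced by $R^tu_0$ and the noises are dropped, the bounded solution of~\eqref{eq:xy} is $x_t=\alpha^\top R^tu_0$, with $y^{(l)}$ obtained from $x$ by the filter $b_l$. This solution is the same for both values of $h$. Denote the corresponding value of $O$ by $\Phi(u_0)\alpha$. The response of~\eqref{eq:xy} to $u$ is a filter that does not depend on $M$ and has geometrically decaying coefficients. Therefore $\Phi_{h,M}-\Phi(u_0)\to0$ in mean square.

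For almost every $u_0$, the signals $\alpha^\top R^tu_0$ range over all real combinations of sinusoids with frequencies in $\Omega$. The range of $\Phi(u_0)$ is then the fixed space $\mathcal U$ spanned by the real and imaginary parts of $\phi(\omega)$, $\omega\in\Omega$.

Total variation distance is a bounded continuous function of the means and covariances of nondegenerate Gaussian laws. It follows that the distance between the two laws of the data has upper limit, as $M\to\infty$, at most
\[
\E\,d_{\mathrm{TV}}\big(N(0,\Sigma_0+\tau^2\Phi\Phi^\top),\,N(0,\Sigma_1+\tau^2\Phi\Phi^\top)\big),
\]
where $\Phi=\Phi(u_0)$ and $u_0$ has its limiting law. Since $\Sigma_h\succeq I$, the relative entropy of $N(0,\Sigma_h+\tau^2\Phi\Phi^\top)$ with respect to $N(0,I+\tau^2\Phi\Phi^\top)$ is at most $\frac12\tr[(I+\tau^2\Phi\Phi^\top)^{-1}(\Sigma_h-I)]$. As $\tau\to\infty$, this bound tends to $\mathcal E_h/2$, where
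\[
\mathcal E_h=\tr\big[P_{\mathcal U}^\perp(\Sigma_h-I)\big]=\frac1{2\pi}\int_{-\pi}^\pi(f_h(\omega)-1)\,\|P^\perp_{\mathcal U}\phi(\omega)\|^2\,d\omega .
\]
By Pinsker's inequality, taking $\tau$ and then $M$ large makes the distance between the laws of the data at most $(\sqrt{\mathcal E_0}+\sqrt{\mathcal E_1})/2+1/10$.

\medskip\noindent\emph{Step 4: Interpolation on the bands.}
By~\eqref{eq:f}, the frequencies outside the two bands contribute at most $2^{2-k}(m+T+1)$ to $\mathcal E_h$.

If $|\operatorname{Im}\omega|\le\epsilon/2$ and $z=e^{-\ii\omega}$, then $|1-\rho_jz|\ge1-e^{-\epsilon/2}\ge\epsilon/3$, and so
\[
\Big|\frac{z-\rho_j}{1-\rho_jz}\Big|=\frac1\rho\Big|\frac{1-\rho^2}{1-\rho_jz}-1\Big|\le14 .
\]
Also $|e^{\ii t\omega}|\le e^{k/2}$ for $0\le t\le T$. Every coordinate of $\phi$ is thus analytic in this strip and bounded there by $14^{3k}\epsilon^{-1/2}$.

We use the following bound~\cite[Theorem 8.2]{Trefethen}. Suppose that a function is analytic and bounded by $B$ inside the ellipse with foci $\pm1$ and sum of semiaxes $\varkappa>1$. Then its polynomial interpolant at the points $\cos(j\pi/N)$, $0\le j\le N$, has error at most $4B\varkappa^{-N}/(\varkappa-1)$ on $[-1,1]$.

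Rescale this bound to each band, with $N=2p-1$ and $\varkappa=1.05$. The ellipse lies in the strip. The interpolation points are $\pm\omega_j$ or $\pi\pm\omega_j$, and $\phi(-\omega)=\overline{\phi(\omega)}$, so the interpolant of $\phi$ takes values in the complexification of $\mathcal U$. On the bands, therefore,
\[
(f_h-1)\|P_{\mathcal U}^\perp\phi\|^2\le84^2\,\frac{m+T+1}\epsilon\,\big(e^2\,14^6\,1.05^{-400}\big)^k\le84^2\,\frac{m+T+1}\epsilon\,e^{-k}.
\]
Hence $\mathcal E_0$ and $\mathcal E_1$ tend to zero as $d\to\infty$, uniformly in $w$ and $T$.

For $d\ge d_0$ we can now choose $\tau$ and $M$ so that the laws of the data are within $1/5$ in total variation, and each prior gives $\mathcal M(n,d,w)$ probability at least $19/20$. Any estimator then errs about the link $1\to1$ with probability at least $2/5$ under one of the priors. It errs with probability at least $2/5-1/20>1/4$ on some member of the class. Thus $T_*>k^2/(20w)$.
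\end{proof}

\subsection{Optimal Sample Size}
\begin{theorem}[Optimal Sample Size for Causal Network Inference]\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge2$, $1\le d\le n$ and $0<w\le1/2$,
\[
c\left(\frac{d\log n}{\log(1+dw^2)}+\frac{d^2}w\right)\le T_*(n,d,w)\le C\left(\frac{d\log n}{\log(1+dw^2)}+\frac{d^2}w\right).
\]
The upper bound is attained by Algorithms~\ref{alg:1} and~\ref{alg:2}, which do not know $S$. The lower bound holds even if $S=I$ is known.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper} with $\delta=1/4$.

If $d<d_0$ or $w<d^{-2}$, then $d^2/w\le C/w^2$. Lemma~\ref{lem:fano} and Theorem~\ref{thm:lower} therefore give $T_*\ge cd^2/w$ in all cases. If $n>4d^2$, Lemma~\ref{lem:fano} also gives the first term. If $n\le4d^2$, the inequality $\log(1+x)\ge x/(1+x)$ yields
\[
\frac{d\log n}{\log(1+dw^2)}\le\frac{\log n}{w^2}+d\log n\le\frac{\log n}{w^2}+2d^2\le CT_* .\qedhere
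\]
\end{proof}

\section{Discussion and Conclusion}
We have shown that the optimal causation entropy principle holds for finite data, uniformly over stable Gaussian networks, and we have found the sample size for exact inference up to an absolute constant. For fixed link strength this size is of order $d^2+d\log n/\log(1+d)$, and the principle of Theorem~\ref{thm:principle} already attains it. When $d=n$ it is of order $n^2$, although the regression for each node has only $n$ unknown coefficients.

The first term of Theorem~\ref{thm:main} is consistent with the experiments in~\cite{STB}. In their random networks one expects $dw^2$ to be close to the square of the spectral radius. Heuristically, the first term is then linear in the degree and grows as the spectral radius decreases, in line with the trends they observed. Their criterion was a small fraction of wrong links, whereas the factor $\log n$ here is the price of making no error at all. The second term shows that linear growth in the degree does not extend to all stable networks.

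Several questions remain open. First, Algorithm~\ref{alg:1} searches all sets of at most $d$ nodes, so it runs in polynomial time only for fixed $d$. We prove no guarantee for the greedy search of~\cite{STB}. Second, the principle in~\cite{STB} is model-free, while our finite-sample results use linearity, Gaussian noise and a stationary initial state. Finally, the networks in Theorem~\ref{thm:lower} have very large weights and hide a self-link. The upper bound applies to every subclass, but we do not know whether the term $d^2/w$ is still necessary when weights are bounded or self-links are excluded.

\appendix
\section{A Stable Gaussian Network That Is Not Faithful}\label{app:faith}
The faithfulness condition of~\cite{STB} implies that $C_{\{j\}\to i}>0$ for every parent $j$ of $i$. Consider four nodes with $S=I$ and
\[
X^{(1)}_t=\xi^{(1)}_t,\quad X^{(2)}_t=X^{(1)}_{t-1}+\xi^{(2)}_t,\quad X^{(3)}_t=X^{(1)}_{t-1}+\xi^{(3)}_t,\quad X^{(4)}_t=X^{(2)}_{t-1}-2X^{(3)}_{t-1}+\xi^{(4)}_t .
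\]
Then $\operatorname{Cov}(X^{(4)}_t,X^{(2)}_{t-1})=2-2=0$, so $C_{\{2\}\to4}=0$ although node $2$ is a parent of node $4$. The network is therefore not faithful. It belongs to $\mathcal M(4,2,1/2)$, and Theorems~\ref{thm:principle} and~\ref{thm:upper} apply to it.

\end{document}
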